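\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tA}{\widetilde{A}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A Short Proof of the Nonlinear Schr\"odinger Approximation for
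Two-Dimensional Water Waves With and Without Surface Tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study small wave packets on a two-dimensional layer of water of finite depth.
D\"ull proved that their envelopes obey the Nonlinear Schr\"odinger equation on its
natural time scale, with or without surface tension, and with an error bound that
is uniform as the surface tension vanishes. We give a much shorter proof of this
theorem, directly in Eulerian coordinates. The stable three-wave resonances are
controlled by the wave action and do not have to be located. The resonances caused
by the wave number zero are controlled by an antiderivative of the error, which
makes a second normal-form transform unnecessary.
\end{abstract}

\section{Introduction}

This paper concerns the irrotational flow of an incompressible, inviscid fluid in
the region $-1<y<\eta(x,t)$, $x\in\R$. Gravity is normalized to $1$, and the Bond
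number $b\ge0$ measures the surface tension. Let $\phi$ be the velocity potential,
$\Phi$ its trace on the surface, and $G(\eta)\Phi=(\phi_y-\eta_x\phi_x)|_{y=\eta}$.
The vertical and horizontal velocities at the surface are
\[
B=\frac{G(\eta)\Phi+\eta_x\Phi_x}{1+\eta_x^2},\qquad V=\Phi_x-B\eta_x ,
\]
and the water wave problem reads \cite{Za68,CS93}
\begin{equation}\label{ww}
\eta_t=G(\eta)\Phi,\qquad
\Phi_t+\eta+\tfrac12\Phi_x^2-\tfrac12(1+\eta_x^2)B^2
=b\Big(\frac{\eta_x}{\sqrt{1+\eta_x^2}}\Big)_x .
\end{equation}
Its linear dispersion relation is $\omega(k)=\sgn(k)\sqrt{(k+bk^3)\tanh k}$.

Fix $k_0>0$ and put $\omega_0=\omega(k_0)$, $c_g=\omega'(k_0)$ and
$\EE=e^{i(k_0x-\omega_0t)}$. For $0<\eps\ll1$, the ansatz
$(\eta,V)\approx\eps\Psi_{NLS}\,\varphi$ with
\[
\Psi_{NLS}=A(X,\tau)\EE+\mathrm{c.c.},\quad X=\eps(x-c_gt),\quad \tau=\eps^2t,
\quad \varphi=(1,\varphi_2)=\Big(1,\frac{\omega_0}{\tanh k_0}\Big)
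\]
leads formally to the Nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{NLS}
A_\tau=\tfrac i2\,\omega''(k_0)A_{XX}+i\nu|A|^2A
\end{equation}
with a real coefficient $\nu=\nu(k_0,b)$; see Section \ref{sec3}. We assume
\begin{align}
&\omega(\ell k_0)\ne\ell\omega_0\quad\text{for }\ell=2,3,4,\label{harm}\\
&c_g\neq1,\qquad \omega(k)+\omega(k_0-k)\ne\omega_0\quad\text{for }0<k<k_0 .\label{stab}
\end{align}
The last condition says that the carrier wave cannot decay into two longer waves.
It is the stability condition of \cite{Schn05,D21}. Without it the approximation
can fail \cite{SSZ15}.

To justify \eqref{NLS}, one has to control the error for times of order
$\eps^{-2}$, although its equation contains terms of order $\eps$. The classical
remedy is a normal-form transform \cite{Sh85,Kal88}. For water waves this transform
loses derivatives, and it is singular at resonances. There are always resonances at
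$k=0,\pm k_0$. For small $b>0$ there are further ones, which move to infinity as
$b\to0$.

Equation \eqref{NLS} was derived by Zakharov \cite{Za68}, and the residual was
estimated in \cite{CSS92}. For $b=0$, error bounds were proven in \cite{TW12,IT19}
for infinite depth and in \cite{DSW16} for finite depth. Deep hydroelastic waves
were treated recently in \cite{WY26}. The resonances at $0$ and $\pm k_0$ are
usually handled by a weight in Fourier space together with a second normal-form
transform \cite{Schn98,DS06,DSW16}. The loss of derivatives can be avoided by
building the transform into a modified energy
\cite{HITW15,AD15,D17,CW17,DH18}. D\"ull \cite{D21} combined these methods in the
arc length formulation and settled the case of finite depth with surface tension.
We know of no other proof of his result. We prove it in the following form.

\begin{theorem}\label{main}
Let $k_0>0$ and $s\ge10$, and let $\cB$ be the set of all $b\ge0$ satisfying
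\eqref{harm} and \eqref{stab}. There are $0<b_0<b_1<1/3$ such that \eqref{stab}
holds for every $b\ge0$ outside $[b_0,b_1]$. For all $\tau_0,C_0>0$ there exist
$\eps_0>0$ and $C\in C^0(\cB,\R^+)$ with the following property. Let $b\in\cB$ and
$0<\eps<\eps_0$, and let $A\in C^0([0,\tau_0],H^s(\R,\C))$ solve \eqref{NLS} with
$\sup_\tau\|A(\cdot,\tau)\|_{H^s}\le C_0$. Then \eqref{ww} has a solution with
$(\eta,V)\in C^0([0,\tau_0\eps^{-2}],(H^s)^2)$ and
\begin{equation}\label{errest}
\sup_{t\in[0,\tau_0\eps^{-2}]}\|(\eta,V)-\eps\Psi_{NLS}\,\varphi\|_{(H^s)^2}
\le C(b)\,\eps^{3/2}.
\end{equation}
\end{theorem}

We will see that $\cB$ contains a neighborhood of $0$ in $[0,\infty)$, so
\eqref{errest} is uniform as $b,\eps\to0$. The theorem contains
\cite[Theorem 1.1]{D21}, where $V$ is called $v_1$, and it covers the whole stable
range of $b$ described there. The additional hypotheses $\omega''(k_0)\neq0$ and
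$\omega(5k_0)\ne5\omega_0$ of that paper are not needed.

The proof rests on three observations.

First, the equation for the error is Hamiltonian up to negligible terms. If the
wave action is weighted with a function $\mu(k)$, then the interaction of two modes
$k,l$ of the same family changes it at a rate proportional to $\mu(k)-\mu(l)$. This
is the classical Manley--Rowe relation, which also underlies the energies in
\cite{Schn05,DS06}. We take $\mu$ constant on the two frequency ranges in which
stable resonances can occur. Their number and position and the values of the
interaction coefficients are then irrelevant, also in the limit $b\to0$.

Second, we add $\eps\||\partial_x|^{-1}R\|_{L^2}$ to the norm of the error $R$. Since
the equations are conservation laws, this quantity grows only at the rate $\eps^2$,
and it controls the singular part of the normal-form transform. Hence no trilinear
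correction is needed. Antiderivatives of long waves are familiar from other
singular limits, see for example \cite{SW86}.

Third, in two dimensions $G(\eta)-G(0)$ is a smoothing operator, and the capillary
coefficient is $1+\OO(\eps^2)$ in Eulerian coordinates. We use the good unknown and
the paraproducts of the local theory \cite{Bo81,La05,AM09,ABZ11}, together with
multilinear expansions in the spirit of \cite{BD18}. The time derivative of the
usual symmetrized energy is a bounded quadratic form, and one correction term of
the modified energy type removes its part of order $\eps$.

Section \ref{sec2} states the three standard facts about \eqref{ww} that we cite
and expands the equations. Section \ref{sec3} constructs an approximation with
compact Fourier support, as in \cite{Schn98,DSW16,D21}. Section \ref{sec4} contains
the error estimates. No result of \cite{D21} is used.

\medskip
{\bf Notation}. We put $\jp k=1+|k|$ and $D=-i\partial_x$, and we normalize the
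Fourier transform by $\widehat{fg}=\widehat f*\widehat g$. The $H^j$ norm is
$\|f\|_j$, and $|f|_j=\int\jp k^j|\widehat f|\,dk\lesssim\|f\|_{j+1}$. The kernel of
an operator $P$ is defined by $\widehat{Pf}(k)=\int P(k,l)\widehat f(l)\,dl$. We
write $(\cdot,\cdot)$ for the real $L^2$ scalar product and
$\sym P=\frac12(P+P^*)$. From Section \ref{sec3} on, $b$ lies in a small
neighborhood of a fixed $b_*\in\cB$. Implicit constants may depend on
$k_0,s,\tau_0,C_0,b_*$, but not on $\eps$, $t$, $A$ or $b$.

\section{The water wave problem in the Eulerian formulation}\label{sec2}

We use the following facts, in which $a=1+B_t+VB_x$.
\begin{itemize}
\item[(F1)] For $\Phi\in H^\infty$, the map $\eta\mapsto G(\eta)\Phi\in L^2$ is real
analytic on $\{\eta\in H^3:\inf\eta>-1\}$ \cite[Appendix A]{La13}.
\item[(F2)] Its derivative at $\eta\in H^\infty$ in the direction $h\in H^\infty$ is
$-G(\eta)(Bh)-\partial_x(Vh)$ \cite{La05}, \cite[Chapter 3]{La13}.
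\item[(F3)] Data $(\eta,\Phi)\in(H^\infty)^2$ with $1+\eta\ge\frac12$ and
$a\ge\frac12$ generate a unique local solution of \eqref{ww} that is smooth in $t$
with values in $(H^\infty)^2$. It can be continued as long as $\|(\eta,\Phi)\|_5$
stays bounded and the two inequalities persist. See \cite{ABZ11,dPN17} for $b>0$ and
\cite{ABZ14,dP14} for $b=0$. No uniformity in $b$ is required.
\end{itemize}

The following even symbols also denote the corresponding Fourier multipliers:
\[
\alpha=\sqrt{1+bk^2},\quad \beta=\sqrt{\frac{\tanh k}{k}},\quad
c=\alpha\beta=\frac{\omega}{k},\quad \lambda=1+c,\quad \varpi=\jp k c .
\]
For bounded $b$ we have $\beta\approx\jp k^{-1/2}$,
$\jp k^{1/2}\lesssim\varpi\lesssim\jp k^{3/2}$, $\lambda\lesssim\min(\alpha,\varpi)$ and
\begin{equation}\label{omegaprime}
\frac{\omega'}{c}=\frac32-\alpha^{-2}+\frac{k}{\sinh2k}\in\Big[\frac12,2\Big].
\end{equation}

Our unknown is $u=(\eta,v)$ with $v=\Phi_x$. We call $f(u)=\sum_{n\ge1}f_n(u)$ a
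\emph{series} if each $f_n$ is an $n$-linear Fourier multiplier whose symbol obeys
\[
|f_n(\xi_1,\dots,\xi_n)|\le C^n\jp{\xi_1}^d\cdots\jp{\xi_n}^d
\]
for some $C$ and $d$ independent of $n$. Young's inequality gives
\begin{equation}\label{young}
|f_n(u)|_j\le C^n|u|_{j+d}^n,\qquad
\|f_n(u)\|_j\lesssim C^nn^{j+1}|u|_d^{n-1}\|u\|_{j+d}.
\end{equation}
Series are closed under sums, products, compositions, multipliers of polynomial
growth and insertion into convergent power series without constant term. Only
finitely many series will occur, so one absolute exponent $d$ serves for all of them.

\begin{lemma}\label{DN}
There is a series $Q(\eta)v=\beta^2v+\sum_{n\ge1}Q_n(\eta)v$ with smooth real
symbols such that $G(\eta)\Phi=-\partial_xQ(\eta)\Phi_x$ for $\eta,\Phi\in H^\infty$
with $|\eta|_d$ small. We have $Q_1(\eta)=\eta-\tanh(D)\,\eta\tanh(D)$. If $\xi_j$
denotes the frequencies of $\eta$ and $l$ that of $v$, then
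\begin{equation}\label{smoothing}
|Q_n(\xi_1,\dots,\xi_n;l)|\le C^n\jp l^{-6}\prod_j\jp{\xi_j}^{13}\qquad(n\ge1).
\end{equation}
\end{lemma}

\textbf{Proof.} Let $g=G(\eta)\Phi$. Green's identity for $\phi$ and
$e^{-ikx}\cosh(k(1+y))$ gives, as in \cite{AFM06},
\[
\int e^{-ikx}\big(g\cosh(k(1+\eta))+iv\sinh(k(1+\eta))\big)\,dx=0
\]
in the sense of distributions in $k$. Put $t_j=1$ for even $j$ and $t_j=\tanh D$ for
odd $j$. By (F1), the Taylor series $g=\sum g_n$ in $\eta$ satisfies
\begin{equation}\label{AFM}
\sum_{j\ge0}\frac{D^j}{j!}\big(t_j(\eta^jg)+it_{j+1}(\eta^jv)\big)=0
\end{equation}
as a formal power series. Thus $g_0=-i\tanh(D)v$, and $g_n=-\partial_xQ_n(\eta)v$
with
\begin{equation}\label{Qn}
Q_n(\eta)v=\frac{D^{n-1}}{n!}t_{n+1}(\eta^nv)
-i\sum_{j=1}^n\frac{D^{j-1}}{j!}t_j(\eta^jg_{n-j}) .
\end{equation}
This gives the formula for $Q_1$ and shows that the symbols are smooth and real.

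To estimate them, we pass to Calder\'on commutators. Multiply \eqref{AFM} from the
left by $\sum_m(-\eta)^m|D|^m(1+e^{-2|D|})/m!$. The result is
$\sum_{n\ge0}(L_n^0g+iL_n^1v)=0$, where
\[
L_n^p=\frac1{n!}\sum_{j=0}^n\binom nj(-\eta)^{n-j}\sgn(D)^p|D|^n
\big(1+(-1)^{j+p}e^{-2|D|}\big)\eta^j .
\]
Let $n\ge1$. Since $|k|^ne^{-|k|}\le n!$, the terms containing $e^{-2|D|}$ have a
symbol bounded by $C^n\jp l^{-6}\prod\jp{\xi_j}^6$. The symmetrized symbol of the
other terms is an $n$-th finite difference of $\sgn(k)^p|k|^n/n!$, so it equals
\[
\xi_1\cdots\xi_n\int_{[0,1]^n}\sgn(l+\theta\cdot\xi)^{n+p}\,d\theta .
\]
The integral is $\sgn(l)^{n+p}$ unless $|l|\le\sum|\xi_j|$, and in that case
$\jp l\le\prod\jp{\xi_j}$. Hence $L_n^p$ has the symbol
$\sgn(l)^{n+p}\xi_1\cdots\xi_n$, up to an error bounded by
\begin{equation}\label{rn}
C^n\jp l^{-6}\prod\jp{\xi_j}^7 .
\end{equation}
As $\tanh l-\sgn l$ decays exponentially, the leading parts cancel in
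$L_n^0g_0+iL_n^1v$, whose symbol is therefore bounded by \eqref{rn}. By induction,
the recursion
\[
(1+e^{-2|D|})g_n=-(L_n^0g_0+iL_n^1v)-\sum_{j=1}^{n-1}L_j^0g_{n-j}
\]
gives the bound \eqref{rn} for $g_n$, with a larger $C$. This proves
\eqref{smoothing} where $k=l+\sum\xi_j$ satisfies $|k|\ge1$. For $|k|\le1$ we use
\eqref{Qn} and $\jp l\le2\prod\jp{\xi_j}$. Finally, the Taylor series converges by
\eqref{young}, and by (F1) on the segment from $0$ to $\eta$ its sum is $g$. \qed

\medskip
For small solutions, \eqref{ww} thus becomes the conservation law
\begin{equation}\label{cons}
u_t+\partial_xF(u)=0,\qquad
F(u)=\Big(Q(\eta)v,\ \eta+\tfrac12v^2-\tfrac12(1+\eta_x^2)B^2
-b\partial_x\frac{\eta_x}{\sqrt{1+\eta_x^2}}\Big).
\end{equation}
Here $F$ is a series with smooth real symbols and linear part
$(\beta^2v,\alpha^2\eta)$. Put $q=(1+\eta_x^2)^{-3/2}$. Then $B$, $V$, $a-1$, $q^r-1$
($r\in\R$) and their time derivatives along \eqref{cons} are series as well. By (F2)
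and the chain rule, the derivative $F'(u)h=(F_1',F_2')$ is given by
\begin{equation}\label{lin}
\begin{aligned}
F_1'&=Q(\eta)\widetilde w+Vh_1,\qquad\text{where }\widetilde w=h_2-\partial_x(Bh_1),\\
F_2'&=(1+VB_x)h_1+V\widetilde w-b\,\partial_x(q\,\partial_xh_1)+B\,\partial_xF_1' .
\end{aligned}
\end{equation}
These are identities between multilinear symbols, so they also hold when $v$ is not
the derivative of an $L^2$ function.

We close this section with an elementary form of Bony's calculus \cite{Bo81}. The
paraproduct $T_f$ has the kernel $\widehat f(k-l)\mathbf 1_\Gamma(k,l)$, where
\[
\Gamma=\{|k-l|\le5k_0+\tfrac12\min(|k|,|l|)\}.
\]
Thus $T_f^*=T_{\bar f}$, and $T_f$ is multiplication by $f$ if $\widehat f$ is
supported in $[-5k_0,5k_0]$.

A \emph{weight} $m$ is a product of powers of $\eps,\jp k,\alpha,\beta,\lambda$. We
write $\fm\in S(m)$ if $|\partial_k^j\fm|\lesssim_jm\jp k^{-j}$ for all $j$. For
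example, $\alpha^{\pm1}\in S(\alpha^{\pm1})$, $\beta^{\pm1}\in S(\beta^{\pm1})$ and
$\omega\in S(\varpi)$, uniformly for bounded $b$. We write $P=\OO(m)$ if the kernel
of $P$ is supported where $\jp k\approx\jp l$ and is bounded by $h(k-l)m(l)$ for a
measure $h$ of mass $\lesssim1$. Then $\OO(m)\OO(m')=\OO(mm')$, and
$|(Pf,g)|\lesssim\|m^{1/2}f\|_0\|m^{1/2}g\|_0$. The class $\Psi(m)$ consists of finite
sums of \emph{words}
\[
\fm_0(D)T_{f_1}\fm_1(D)\cdots T_{f_n}\fm_n(D),\qquad \fm_j\in S(m_j),\quad
\prod m_j\prod|f_j|_2\lesssim m .
\]
The principal symbol of such a word is $\prod f_j(x)\prod\fm_j(k)$. For a sum
$p=\sum f_j(x)\fm_j(k)$ we put $T_p=\sum T_{f_j}\fm_j(D)$, which depends only on $p$.

\begin{lemma}\label{calc}
Let $P\in\Psi(m)$ and $P'\in\Psi(m')$ have the principal symbols $p$ and $p'$.\\
{\bf a)} $P=\OO(m)$ and $P=T_p+\OO(m\jp k^{-1})$. This uses only the norms $|f_j|_1$
and applies entrywise to matrices.\\
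{\bf b)} If $P,P'$ are scalar, then
$[P,P']=-iT_{p_kp'_x-p_xp'_k}+\OO(mm'\jp k^{-2})$.
\end{lemma}

\textbf{Proof.} If $(k,l)\in\Gamma$, then $\jp\cdot\approx\jp l$ between $k$ and $l$.
For $\fm\in S(m)$, Taylor's formula gives
\[
[\fm(D),T_f]=\OO(|f|_1m\jp k^{-1}),\qquad
[\fm(D),T_f]=-iT_{f_x}\fm'(D)+\OO(|f|_2m\jp k^{-2}).
\]
In $T_fT_g-T_{fg}$ all cutoffs equal $1$ if the frequencies of $f$ and $g$ satisfy
$|\xi|+|\xi'|\le|l|/4$. Otherwise $\jp l\lesssim\jp\xi\jp{\xi'}$. Hence
$T_fT_g-T_{fg}=\OO(|f|_j|g|_j\jp k^{-j})$ for $j=1,2$. Reordering a word gives a).
Leibniz's rule for commutators, followed by a), gives b). \qed

\section{The derivation of the NLS approximation}\label{sec3}

Let $\delta\in(0,k_0/8)$; it will be fixed in Lemma \ref{reson}.

\begin{lemma}\label{approx}
Let $A$ be as in Theorem \ref{main} and let $\eps$ be small. There are real functions
$u_a=(\eta_a,v_a)$ and $\psi=\psi_++\psi_-$, of class $C^1$ on $[0,\tau_0\eps^{-2}]$
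with values in $H^\infty$, with the following properties.\\
{\bf a)} $\widehat u_a$ is supported in $[-5k_0,5k_0]$, $\widehat\psi_\pm$ is
supported in $\{|k\mp k_0|\le\delta\}$, and $v_a|_{t=0}\in\partial_xH^\infty$.\\
{\bf b)} $|\psi|_0\lesssim1$, \ $|(D\mp k_0)\psi_\pm|_0\lesssim\eps$ \ and \
$|\psi_t+i\omega\psi|_0\lesssim\eps^2$.\\
{\bf c)} $|u_a-\eps\psi\varphi|_0\lesssim\eps^2$ \ and \
$\|u_a-\eps\Psi_{NLS}\varphi\|_s\lesssim\eps^{3/2}$.\\
{\bf d)} For every $j$, the residual $\Res=\partial_tu_a+\partial_xF(u_a)$ satisfies
\[
\|\Res\|_j+\eps\||D|^{-1}\Res\|_0\lesssim_j\eps^{9/2}.
\]
\end{lemma}

\textbf{Proof.} \emph{Step 1: formal expansion.} Put $D_t=-i\partial_t$, and define
$D_X,D_\tau$ likewise. In the variables $z^\pm=\frac12(\eta\pm\beta\alpha^{-1}v)$,
system \eqref{cons} reads
\[
D_tz^\pm\pm\omega z^\pm+DF^\pm(z)=0,
\]
where the $F^\pm$ are series of order at least two with smooth real symbols. We
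insert
\[
z^\pm=\sum_{j=1}^4\sum_{|\ell|\le j}\eps^jZ^\pm_{j\ell}(X,\tau)\EE^\ell,\qquad
Z^\pm_{j,-\ell}=\overline{Z^\pm_{j\ell}},
\]
with $Z^+_{11}=\tA$, $Z^+_{j1}=0$ for $j\ge2$, and $Z^-_{11}=Z^\pm_{10}=Z^\pm_{40}=0$.
On the $\ell$-th harmonic, $D$ acts as $\ell k_0+\eps D_X$ and $D_t$ acts as
$-\ell\omega_0-\eps c_gD_X+\eps^2D_\tau$. We expand all symbols in $\eps$.

A polynomial in $\tA$, $\overline{\tA}$ and their $D_X$-derivatives is said to be of
type $(j,\ell)$ if its coefficients are real, if each monomial has $j$ factors and
derivatives in total, and if in each monomial the factors $\tA$ outnumber the factors
$\overline{\tA}$ by $\ell$. We equate the coefficients of $\eps^j\EE^\ell$ to zero for
$j\le4$, in increasing order of $j$ and starting each order with $\ell=0$. This
determines each $Z^\pm_{j\ell}$ as a polynomial of type $(j,\ell)$, as follows.

For $\ell\ge1$ and $(\ell,\pm)\neq(1,+)$, the equation expresses
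$(\pm\omega(\ell k_0)-\ell\omega_0)Z^\pm_{j\ell}$ through earlier terms. The factor is
nonzero by \eqref{harm}. For $(\ell,\pm)=(1,+)$, the orders $j=1,2$ vanish, and the
orders $j=3,4$ say that $D_\tau\tA$ is a polynomial of type $(3,1)$ plus $\eps$ times
one of type $(4,1)$. That is,
\begin{equation}\label{dysthe}
\tA_\tau=\tfrac i2\omega''(k_0)\tA_{XX}+i\nu|\tA|^2\tA+\eps\mathcal P(\tA),\qquad
\mathcal P(A)=\nu_1A_{XXX}+\nu_2|A|^2A_X+\nu_3A^2\bar A_X,
\end{equation}
with real $\nu,\nu_1,\nu_2,\nu_3$. This defines the coefficient in \eqref{NLS}, and we
use \eqref{dysthe} to eliminate $D_\tau$ elsewhere. For $\ell=0$ and $j=3,4$ the
equation is
\[
(\pm1-c_g)D_XZ^\pm_{j-1,0}+D_\tau Z^\pm_{j-2,0}=D_X(\text{polynomial of type }(j-1,0)).
\]
It can be integrated, because $0<c_g\ne1$, because $Z^\pm_{20}$ is a multiple of
$|\tA|^2$, and because solutions of \eqref{NLS} satisfy
\begin{equation}\label{mass}
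\partial_\tau|A|^2=-\omega''(k_0)\,\partial_X\im(\bar AA_X).
\end{equation}

\emph{Step 2: the amplitudes.} Let $A_1$ solve
\[
\partial_\tau A_1=\tfrac i2\omega''(k_0)\partial_X^2A_1+i\nu(2|A|^2A_1+A^2\bar A_1)
+\mathcal P(A),\qquad A_1|_{\tau=0}=0 .
\]
By Duhamel's formula and Gronwall's inequality, $A_1$ is bounded in
$C^0([0,\tau_0],H^7)$. The function $\tA=A+\eps A_1$ solves \eqref{dysthe} up to
$\OO(\eps^2)$. We substitute it and discard all terms of order $\eps^5$ and higher, and
in the harmonic $\ell=0$ also those of order $\eps^4$. The formal residual remains
$\OO(\eps^5)$. Each remaining profile contains at most three derivatives of $A$ and two
of $A_1$, so it is bounded in $C^0H^5\cap C^1H^3$.

The profiles with $\ell=0$ are linear combinations of $|A|^2$, $\bar AA_X$,
$A\bar A_X$ and $\re(\bar AA_1)$. The $\tau$-derivative of each of them is the
$X$-derivative of a function bounded in $H^5$. This follows from \eqref{mass} and
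\begin{align*}
\partial_\tau(\bar AA_X)&=\partial_X\big(\bar AA_\tau-\tfrac i2\omega''(k_0)|A_X|^2
-\tfrac i2\nu|A|^4\big),\\
\partial_\tau\re(\bar AA_1)&=\partial_X\big(-\tfrac12\omega''(k_0)
\im(\bar A\,\partial_XA_1+\bar A_1A_X)\\
&\qquad\quad+\nu_1\re(\bar AA_{XX})-\tfrac12\nu_1|A_X|^2+\tfrac14(\nu_2+\nu_3)|A|^4\big).
\end{align*}

\emph{Step 3: truncation.} We apply $\mathbf 1_{|D_X|\le\delta/\eps}$ to every profile
and call the result $u_a$. Let $\psi_+=\overline{\psi_-}$ be the truncated $A$ times
$\EE$. The substitution $X=\eps(x-c_gt)$ preserves $|\cdot|_0$ and multiplies $L^2$
norms by $\eps^{-1/2}$. The support conditions, b) and c) follow, since the part of
$\eps\Psi_{NLS}$ that is cut off has $H^s$ norm $\OO(\eps^{s+1/2})$.

We turn to d). By \eqref{young}, the terms of degree at least five in $F(u_a)$ are
$\OO(\eps^{9/2})$ in every $H^j$. The rest of the residual involves only a fixed
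compact set of frequencies, on which we expand the symbols by Taylor's formula. The
remainder of order $\eps^5$ contains at most four $X$-derivatives of a profile, or one
$\tau$-derivative, so it is $\OO(\eps^5)$ in $L^2(dX)$. The coefficient of $\eps^j$,
$j\le4$, vanishes for the untruncated profiles. Truncation changes a profile by
$\OO(\eps^{5-j})$ in $H^j$ and its $\tau$-derivative by $\OO(\eps^3)$ in $L^2$, so it
changes this coefficient by $\OO(\eps^{5-j})$. This proves the bound for $\|\Res\|_j$.

The harmonics $\ell\neq0$ of the polynomial part are supported in $|k|\ge k_0/2$, where
$|D|^{-1}$ is bounded. By Step 2, the harmonic $\ell=0$ has the form $\partial_xJ$. The
formal expansion of $J$ vanishes up to and including order $\eps^3$, because its
coefficients are $L^2$ functions with derivative zero. The argument just given shows
$\|J\|_0\lesssim\eps^{7/2}$, and d) follows.

Finally, we subtract the time-independent function
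$(0,\mathbf 1_{|D|\le\delta'}v_a|_{t=0})$ from $u_a$. Then
$v_a|_{t=0}\in\partial_xH^\infty$. The residual changes by the derivative of a function
that tends to $0$ in every $H^j$ as $\delta'\to0$, uniformly in $t$. All estimates
therefore persist for sufficiently small $\delta'=\delta'(\eps,A,b)$. \qed

\section{The error estimates}\label{sec4}

The substance of Theorem \ref{main} is the following statement, which is local in $b$.

\begin{theorem}\label{local}
Let $b_*\in\cB$ and $\tau_0,C_0>0$. There are $\eps_*,C_*>0$ such that the conclusion
of Theorem \ref{main} holds with $C(b)=C_*$ for all $\eps<\eps_*$ and all $b\ge0$ in a
neighborhood of $b_*$.
\end{theorem}

\subsection{The structure of the evolutionary system for the error}

Fix an integer $N\ge s+d+10$. Let $u$ be the solution from (F3) with $u=u_a$ at $t=0$,
and let $R=u-u_a$. Until the last step of the proof we work on a subinterval
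$[0,t_1]$ of $[0,\tau_0\eps^{-2}]$ on which
\begin{equation}\label{boot}
\|R\|_{N-2}\le\eps^2 .
\end{equation}
Then $|R|_{N-3}\lesssim\eps^2$ and $|u|_{N-3}\lesssim\eps$. The coefficients $B,V,a,q$
are always evaluated at $u$. The linear parts of $V$, $a-1$ and $a_t$ are $v$,
$-\omega^2\eta$ and $\omega^2\partial_x\beta^2v$. By \eqref{young} and Lemma
\ref{approx} we have, in the norm $|\cdot|_3$,
\begin{equation}\label{coeff}
\begin{gathered}
V=\eps\varphi_2\psi+\OO(\eps^2),\quad a-1=-\eps\omega_0^2\psi+\OO(\eps^2),\quad
a_t=\eps\omega_0^2\,i\omega\psi+\OO(\eps^2),\\
\eta_a=\eps\psi+\OO(\eps^2),\quad B=\OO(\eps),\quad q^r-1=\OO(\eps^2),\quad
\partial_tq^r=\OO(\eps^2).
\end{gathered}
\end{equation}
We replace the products in \eqref{lin} by paraproducts and $Q(\eta)$ by $\beta^2$.
Thus $F^\flat(u)R=(F_1^\flat,F_2^\flat)$ is defined by
\begin{align*}
F_1^\flat&=\beta^2w+T_VR_1,\qquad\text{where } w=R_2-\partial_xT_BR_1,\\
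F_2^\flat&=T_{1+VB_x}R_1+T_Vw-b\,\partial_xT_q\partial_xR_1+T_B\partial_xF_1^\flat .
\end{align*}

\begin{lemma}\label{para}
We have $F(u)-F(u_a)=F^\flat(u)R+(Q_1(\eta_a)w,0)+\rho$ with
$\|\rho\|_{N+2}\lesssim\eps^2\|R\|_{N-2}$.
\end{lemma}

\textbf{Proof.} We expand $F(u_a+R)-F(u_a)-F^\flat(u_a+R)R$ into multilinear terms
$\rho_{nj}$ of total degree $n$ and of degree $j\ge1$ in $R$, symmetrized in the factors
$R$. Their symbols are bounded by $C^n\prod\jp{\xi_i}^d$. Clearly $\rho_{11}=0$. By
\eqref{lin}, and since paraproducts with coefficients linear in $u_a$ are products,
$\rho_{21}=(Q_1(\eta_a)R_2,0)$. By \eqref{smoothing}, replacing $R_2$ by $w$ here
produces an admissible error.

In the other terms, let $l$ be the frequency of largest modulus among the factors $R$,
and let $\xi_i$ be the frequencies of all remaining factors. We claim that the symbol is
bounded by
\begin{equation}\label{top}
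C^n\jp l^{-4}\prod\jp{\xi_i}^{d},
\end{equation}
after enlarging the absolute exponent $d$. If $|l|\le4\sum|\xi_i|+40k_0$, this follows
from $\jp l\lesssim\prod\jp{\xi_i}$. Otherwise we use that $j$ times the symbol is a
symbol of the derivative with respect to $R$,
\[
F'(u)h-F^\flat(u)h-\big(\partial_uF^\flat(u)[h]\big)R,
\]
where $h$ has the frequency $l$. In the last term, $h$ stands in the coefficient of a
paraproduct, whose cutoff vanishes. In the second term all cutoffs equal $1$. By
\eqref{lin}, only $(Q(\eta)-\beta^2)\widetilde w$ and
$B\partial_x(Q(\eta)-\beta^2)\widetilde w$ remain. These satisfy \eqref{top} by
\eqref{smoothing}.

As $\widehat u_a$ has bounded support, the output frequency satisfies
$\jp k\lesssim n\jp l$. Young's inequality and \eqref{top} give
\[
\|\rho_{nj}\|_{N+2}\lesssim C^nn^{N+3}\eps^{n-j}\eps^{2(j-1)}\|R\|_{N-2}.
\]
Since $n+j-2\ge2$ for these terms, summation completes the proof. \qed

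\medskip
We have $\partial_tR=-\partial_x(F(u)-F(u_a))-\Res$ and
$w_t=\partial_tR_2-\partial_xT_{B_t}R_1-\partial_xT_B\partial_tR_1$. The term
$T_B\partial_xF_1^\flat$ cancels, and we obtain
\begin{align*}
\partial_tR_1+\partial_x\big(\beta^2w+T_VR_1+Q_1(\eta_a)w\big)&=-\partial_x\rho_1-\Res_1,\\
\partial_tw+\partial_x\big(T_aR_1-b\,\partial_xT_q\partial_xR_1+T_Vw\big)
&=\partial_x\big(T_B(\partial_xQ_1(\eta_a)w+\partial_x\rho_1+\Res_1)-\rho_2\big)-\Res_2 .
\end{align*}
For $y=(\alpha R_1,\beta w)$ this is the system
\begin{equation}\label{erreq}
y_t=-i\Omega(1+K)y+f,
\end{equation}
\[
\Omega=\begin{pmatrix}0&\omega\\ \omega&0\end{pmatrix},\qquad
K=\begin{pmatrix}\kappa&\alpha^{-1}T_V\beta^{-1}\\
\beta^{-1}T_V\alpha^{-1}&\beta^{-1}Q_1(\eta_a)\beta^{-1}\end{pmatrix},
\]
where $\kappa=\kappa_a+\kappa_q$ and
\[
\kappa_a=\alpha^{-1}T_{a-1}\alpha^{-1}\in\Psi(\eps\alpha^{-2}),\qquad
\kappa_q=-b\,\alpha^{-1}\partial_xT_{q-1}\partial_x\alpha^{-1}\in\Psi(\eps^2).
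\]
The operator $K$ is symmetric, which reflects the Hamiltonian structure. We use the norms
\[
\|y\|=\|W^{1/2}y\|_0\quad\text{with }W=\jp k^{2N}/\varpi,\qquad
\|y\|_*=\|y\|+\eps\||D|^{-1}y\|_0 .
\]
Since $R$ vanishes at $t=0$, its equation shows that $|D|^{-1}y\in C^1([0,t_1],L^2)$.
From $\jp k^{2N-3/2}\lesssim W\lesssim\jp k^{2N}$ and Lemmas \ref{approx} and \ref{para}
we get
\begin{equation}\label{fest}
\|R\|_{N-2}\lesssim\|y\|,\qquad \|f\|_*\lesssim\eps^2\|y\|+\eps^{9/2}.
\end{equation}

Indices $\sigma,\sigma'\in\{\pm\}$ refer to the basis $(1,\sigma)/\sqrt2$, in which
$\Omega$ has the diagonal entries $\sigma\omega$. By \eqref{coeff},
$K=\eps K_1+\OO(\eps^2\jp k)$. The operator $K_1$ has the kernel
$\widehat\psi(k-l)\,\sk_{\sigma\sigma'}(k,l)$, where $\sk=\sk^a+\sk^V+\sk^Q$ and
\begin{gather*}
\sk^a=-\frac{\omega_0^2}{2\alpha(k)\alpha(l)},\qquad
\sk^V=\frac{\varphi_2}2\Big(\frac{\sigma'}{\alpha(k)\beta(l)}
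+\frac{\sigma}{\beta(k)\alpha(l)}\Big),\\
\sk^Q=\frac{\sigma\sigma'\cosh(k-l)}{2\beta(k)\beta(l)\cosh k\cosh l}.
\end{gather*}

The resonances are the zeros of
\[
\Delta_{\sigma\sigma'}(k,l)=\sigma\omega(k)-\omega(k-l)-\sigma'\omega(l)
=-\Delta_{\sigma'\sigma}(l,k).
\]
Let $\cC_\delta$ be the closed $\delta$-neighborhood of $\{0,\pm k_0\}$.

\begin{lemma}\label{reson}
There are $\delta\in(0,k_0/8)$ and $L>3k_0$ such that the following holds for $b$ near
$b_*$.\\
{\bf a)} If $k\in\cC_\delta$ and $||k-l|-k_0|\le\delta$, then
$|\Delta_{\sigma\sigma'}|\gtrsim\min(|k|,|l|)$.\\
{\bf b)} If $b=b_*$, $|k-l|=k_0$ and $\Delta_{\sigma\sigma'}=0$, then either
$k,l\in\{0,\pm k_0\}$, or $\sigma=\sigma'$, $kl>0$ and $k,l\notin\cC_\delta$.\\
{\bf c)} If $|k-l|=k_0$ and $|l|\ge L$, then
$|\Delta_{\sigma,-\sigma}|\gtrsim\varpi(l)$. Moreover,
$|\Delta_{\sigma\sigma}|\gtrsim\lambda(l)$ unless $1/L\le b|l|\le L$.
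\end{lemma}

\textbf{Proof.} As $\omega$ is odd, we may assume $k-l>0$.

a) The point $(k,l)$ is close to $(0,-k_0)$, $(k_0,0)$ or $(-k_0,-2k_0)$. In the first
case, $\Delta$ is close to $-2\omega_0$ if $\sigma'=-$, and equals
$(\sigma-c_g+\OO(\delta))k$ if $\sigma'=+$. In the second case, it is close to
$-2\omega_0$ if $\sigma=-$, and equals $(c_g-\sigma'+\OO(\delta))l$ if $\sigma=+$. In the
third case it is close to $\sigma'\omega(2k_0)-(1+\sigma)\omega_0$. Now use
$0<c_g\neq1$ and \eqref{harm}.

b) Consider $\sigma\omega(l+k_0)-\sigma'\omega(l)=\omega_0$. For $\sigma\ne\sigma'$ the
left-hand side is strictly monotone, so the only solution is $l=0$ or $l=-k_0$. For
$\sigma=\sigma'=-$ it is negative. For $\sigma=\sigma'=+$, \eqref{stab} excludes
$-k_0<l<0$. Hence $kl=0$, or $\sigma=\sigma'$ and $kl>0$. In the latter case a) and the
antisymmetry of $\Delta$ give $k,l\notin\cC_\delta$.

c) We have $|\omega(k)+\omega(l)|\approx\varpi(l)\gg1$. By \eqref{omegaprime},
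$|\omega(k)-\omega(l)|\approx c(l)\approx(|l|^{-1}+b|l|)^{1/2}$. For large $L$ this is
much smaller than $\omega_0$ if $b|l|\le1/L$, and much larger if $b|l|\ge L$. \qed

\subsection{The construction of the energy}

We choose smooth even functions $\chi_0,\chi_1,\chi_2$ with values in $[0,1]$ such that
\begin{itemize}
\item $\chi_0=0$ on $\cC_{\delta/2}$ and $\chi_0=1$ outside $\cC_\delta$;
\item $\chi_1=0$ for $|k|\le2L$ and $\chi_1=1$ for $|k|\ge3L$;
\item $\chi_2=0$ for $1/(2L)\le|k|\le2L$, and $\chi_2=1$ for $|k|\le1/(3L)$ and for
$|k|\ge3L$.
\end{itemize}
The weight of the wave action and the associated multiplier are
\[
\mu(k)=\sgn(k)\,\chi_0(k)\exp\Big(2N\int_0^{|k|}\chi_1(\xi)\chi_2(b\xi)\frac{d\xi}\xi\Big),
\qquad M=\frac\mu\omega\ge0 .
\]
The integral equals $\log\jp k+\OO(1)$ uniformly in $b$. Hence $M\in S(W)$, and
$M\approx W$ outside $\cC_\delta$. We put
\begin{equation}\label{gdef}
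\sg_{\sigma\sigma'}(k,l)=\big(\sigma\mu(k)-\sigma'\mu(l)\big)\sk
-\tfrac12\big(M(k)+M(l)\big)\sk^a\Delta,\qquad
\gamma^\pm_{\sigma\sigma'}(l)=\frac{\sg_{\sigma\sigma'}}{\Delta_{\sigma\sigma'}}(l\pm k_0,l).
\end{equation}
Here $(\sigma\mu(k)-\sigma'\mu(l))/\Delta$ is read as $0$ where the numerator vanishes.
With $r=\frac{2N}3-\frac12$ we define
\begin{gather*}
\cA=\diag(1+\kappa,1),\qquad Z=\sym(T_{q^r}M),\qquad
\Lambda=\sym\big(\psi_+\gamma^+(D)+\psi_-\gamma^-(D)\big),\\
S=\sym\big((Z+\eps\Lambda)\cA\big).
\end{gather*}
The matrix $\cA$ symmetrizes the dispersive terms, the factor $q^r$ removes a capillary
commutator, and $\Lambda$ is the normal-form correction.

The form $(Sy,y)$ does not control the frequencies in $\cC_\delta$. For these we use
$\Pi=\mathbf 1_{\cC_\delta}(D)$ and the operator $\cN_\psi$ with the kernel
\[
\mathbf 1_{\cC_\delta}(k)\,
\frac{\sigma\omega(k)\,\sk_{\sigma\sigma'}(k,l)}{\Delta_{\sigma\sigma'}(k,l)}\,
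\widehat\psi(k-l).
\]
Our energy is
\[
\cE=(Sy,y)+\|\Pi y+\eps\cN_\psi y\|_0^2+\eps^2\||D|^{-1}y\|_0^2 .
\]

\subsection{Fundamental properties of the energy}

\begin{lemma}\label{symb}
{\bf a)} For $|\xi|\le2k_0$, the function $l\mapsto\sg(l+\xi,l)$ and its
$\xi$-derivative are bounded in $S(W)$.\\
{\bf b)} $\gamma^\pm_{\sigma\sigma}\in S(W/\lambda)$ and
$\gamma^\pm_{\sigma,-\sigma}\in S(W/\varpi)$.\\
{\bf c)} $\|\cN_\psi h\|_0\lesssim|\psi|_0\,\||D|^{-1}h\|_0$, and the same holds with
$\psi$ replaced by any function with Fourier support in $\{||k|-k_0|\le\delta\}$.\\
{\bf d)} $\cE\approx\|y\|_*^2$ for small $\eps$.
\end{lemma}

\textbf{Proof.} a) Since $\mu=M\omega$, we can write
\begin{align*}
\sg={}&\big(\sigma\mu(k)-\sigma'\mu(l)\big)(\sk^V+\sk^Q)\\
&+\tfrac12\sk^a\Big(\big(M(k)-M(l)\big)\big(\sigma\omega(k)+\sigma'\omega(l)\big)
+\big(M(k)+M(l)\big)\omega(k-l)\Big).
\end{align*}
Let $k=l+\xi$. The factor $\sk^Q$ decays exponentially. If $\sigma=\sigma'$, then
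$\mu(k)-\mu(l)\in S(Wc)$ and $\sk^V\in S(1/c)$. If $\sigma\ne\sigma'$, then
$\mu(k)+\mu(l)\in S(W\varpi)$, while the two terms of $\sk^V$ cancel at $\xi=0$, so that
$\sk^V\in S(1/\varpi)$. The second line lies in $S(W\lambda\alpha^{-2})\subset S(W)$.
Differentiation in $\xi$ preserves each of these bounds.

b) Let $k=l\pm k_0$. For $|l|\le L$, the numerator $\sigma\mu(k)-\sigma'\mu(l)$ does not
depend on $b$. By Lemma \ref{reson} b) it vanishes near every zero of $\Delta|_{b=b_*}$.
By compactness, $|\Delta|\gtrsim1$ on its support for $b$ near $b_*$. Thus $\gamma^\pm$
is smooth on $|l|\le L$, with bounded derivatives.

Now let $|l|\ge L$. We have $\Delta_{\sigma,-\sigma}\in S(\varpi)$ and
$\Delta_{\sigma\sigma}\in S(\lambda)$. For $\sigma\neq\sigma'$ the assertion follows from
a) and Lemma \ref{reson} c). For $\sigma=\sigma'$, the choice of $\chi_2$ gives
$\mu(k)=\mu(l)$ if $1/L\le b|l|\le L$. So Lemma \ref{reson} c) shows
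$(\mu(k)-\mu(l))/\Delta\in S(Wc/\lambda)$. It remains to note that $\sk\in S(1/c)$ and
$\sk^a\in S(1/\lambda)$.

c) On the support of the kernel, $k$ and $l$ are bounded. By Lemma \ref{reson} a),
$|\omega(k)\sk/\Delta|\lesssim|k|/\min(|k|,|l|)\lesssim1/|l|$.

d) We have $S=M+\OO(\eps W)$ and $(My,y)+\|\Pi y\|_0^2\approx\|y\|^2$. By c), the last
two terms of $\cE$ together are comparable to
$\|\Pi y\|_0^2+\eps^2\||D|^{-1}y\|_0^2$. \qed

\subsection{The energy estimates}

We begin with the critical frequencies.

\begin{lemma}\label{low}
The time derivatives of the last two terms of $\cE$ are
$\lesssim(\eps^2\|y\|_*+\|f\|_*)\|y\|_*$.
\end{lemma}

\textbf{Proof.} Let $\widetilde f=y_t+i\Omega y=-i\Omega Ky+f$. Since $|\omega|/|k|=c$,
\begin{equation}\label{anti}
\eps\||D|^{-1}\widetilde f\|_0\lesssim\eps^2\|y\|+\|f\|_* .
\end{equation}
As $i\Omega$ is antisymmetric, this settles the last term. By the definition of
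$\cN_\psi$,
\[
(\partial_t+i\Omega)\cN_\psi y
=i\Pi\Omega K_1y+\cN_{\psi_t+i\omega\psi}\,y+\cN_\psi\widetilde f .
\]
Therefore
\[
(\partial_t+i\Omega)(\Pi y+\eps\cN_\psi y)
=-i\Pi\Omega(K-\eps K_1)y+\Pi f+\eps\cN_{\psi_t+i\omega\psi}\,y+\eps\cN_\psi\widetilde f .
\]
By Lemma \ref{approx} b), Lemma \ref{symb} c) and \eqref{anti}, the $L^2$ norm of the
right-hand side is $\lesssim\eps^2\|y\|_*+\|f\|_*$. \qed

\begin{lemma}\label{high}
We have $\frac d{dt}(Sy,y)\lesssim(\eps^2\|y\|+\|f\|)\|y\|$.
\end{lemma}

\textbf{Proof.} Let $\cL=-i\Omega(1+K)$ and $\dot S=S_t+S\cL+\cL^*S$. Since $S=\OO(W)$,
it suffices to prove $\dot S=\OO(\eps^2W)$. We write
\[
\cL=-i\Omega\cA-\mathcal V-\mathcal Q,\qquad
\mathcal V=\diag(\partial_x\alpha T_V\alpha^{-1},\partial_x\beta T_V\beta^{-1}),
\]
where $\mathcal Q=\OO(\eps)$ comes from the smoothing operator $Q_1(\eta_a)$. We also
write $Z=M+Z_q$ with $Z_q\in\Psi(\eps^2W)$. In Steps 1--3 we show that $\dot S$ is
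$\OO(\eps^2W)$ up to terms that are linear in $V,a-1,a_t,\eta_a,\eps\psi$. In Step 4 we
show that these linear terms cancel.

\emph{Step 1: transport, smoothing and time derivatives.} The principal symbol $iVk$ of
$\mathcal V$ is scalar and imaginary. For $P\in\Psi(m)$, the operator
$P\mathcal V+\mathcal V^*P$ thus has principal symbol zero, and it is $\OO(|V|_2m)$ by
Lemma \ref{calc} a). We apply this to $P=M$ and to $P=S-M\in\Psi(\eps W)$. The result is
a term $\OO(|V|_2W)$ that is linear in $V$, plus $\OO(\eps^2W)$. The same holds trivially
for $\mathcal Q$, with $\eta_a$ in place of $V$. By \eqref{coeff},
\[
S_t=\partial_tS_a+\eps\Lambda_t+\OO(\eps^2W),\qquad S_a=\diag(\sym(M\kappa_a),0),
\]
and $\partial_tS_a=\OO(|a_t|_2W)$ is linear in $a_t$.

\emph{Step 2: dispersion acting on $\sym(Z\cA)$.} This contribution to $\dot S$ is a
symmetric matrix with zero diagonal and with the upper right entry
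\[
(1+\kappa)[i\omega,Z]+\tfrac12[\kappa,Z]\,i\omega .
\]
By Lemma \ref{calc} and $c\alpha^{-2}\lesssim1$, the terms containing $\kappa_a$ equal
$\frac12[\kappa_a,M]i\omega+\OO(\eps^3W)$. The first of these is linear in $a-1$ and is
$\OO(|a-1|_2W)$.

Every other nonzero term has a factor $\kappa_q$ or $Z_q$. Put $\theta=1-\alpha^{-2}$.
The principal symbols of $1+\kappa_q$ and $Z$ are $p=1+(q-1)\theta$ and $z=q^rM$. By
Lemma \ref{calc}, the other terms add up to $T_e+\OO(\eps^2W)$, where
\begin{align*}
e&=p\,\omega'z_x+\tfrac12\omega(p_kz_x-p_xz_k)\\
&=q^rq_x\,\theta\big(r\omega'M-\tfrac12\omega M'\big)
+r\,q^{r-1}q_x\big(\alpha^{-2}\omega'+\tfrac12(q-1)\omega\theta'\big)M .
\end{align*}
The coefficients are $\OO(\eps^2)$ in $|\cdot|_0$, and both $\alpha^{-2}\omega'$ and
$\omega\theta'$ are bounded. The factor $r\omega'M-\frac12\omega M'$ is $\OO(cW)$, which
is $\OO(W)$ if $|k|\le3L$ or $b|k|\le3L$. Elsewhere $k\mu'=2N\mu$, so by the choice of
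$r$ and \eqref{omegaprime},
\[
r\omega'M-\tfrac12\omega M'=\tfrac{2N}3\big(\omega'-\tfrac32c\big)M
=\OO(c\alpha^{-2}W)=\OO(W).
\]
Hence $T_e=\OO(\eps^2W)$.

\emph{Step 3: dispersion acting on $\sym(\Lambda\cA)$.} We claim that
\begin{equation}\label{corr}
i\big(\cA\Omega\,\sym(\Lambda\cA)-\sym(\Lambda\cA)\,\Omega\cA\big)
=i[\Omega,\Lambda]+\OO(\eps W).
\end{equation}
The difference of the two explicit terms is a sum of words containing $\kappa$. We split
$\Lambda$ into its diagonal and off-diagonal parts with respect to $\sigma,\sigma'$. The
off-diagonal part lies in $\Psi(W/\varpi)$, so each of its words is $\OO(\eps W)$.

The diagonal part lies in $\Psi(W/\lambda)$. In the original basis its principal symbol
is a real linear combination of the identity and
$J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The principal symbol of
$\sym(\Lambda\cA)$ is then a combination of the symbol of $\cA$ and of $J$. Both solve
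the matrix equation $\cA JP=PJ\cA$ for $P$. So both explicit terms in \eqref{corr} have
principal symbol zero. Their difference lies in $\Psi(\eps W\varpi/\lambda)$, and by
Lemma \ref{calc} a) it is $\OO(\eps Wc/\lambda)=\OO(\eps W)$. This proves \eqref{corr}.

\emph{Step 4: cancellation at order $\eps$.} Let $K'$ be $K$ without $\kappa_q$. We have
shown that
\[
\dot S=\Big\{i(K'\Omega M-M\Omega K')+\partial_tS_a+i[\Omega,S_a]\Big\}
+\eps\big(\Lambda_t+i[\Omega,\Lambda]\big)+\OO(\eps^2W).
\]
The expression in braces is linear in $(V,a-1,a_t,\eta_a)$. By Steps 1 and 2 it is
$\OO(W)$ times the size of these functions. We may therefore replace them by their
leading terms in \eqref{coeff}. Its kernel then becomes
\[
\eps\,\widehat\psi(k-l)\Big(-i\big(\sigma\mu(k)-\sigma'\mu(l)\big)\sk
+\tfrac i2\big(M(k)+M(l)\big)\sk^a\Delta\Big)=-i\eps\,\widehat\psi(k-l)\,\sg(k,l).
\]
By Lemma \ref{approx} b), the operator $\Lambda_t+i[\Omega,\Lambda]$ is, up to
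$\OO(\eps^2W)$, the symmetric part of the operator with the kernel
$i\sum_\pm\widehat\psi_\pm(k-l)\Delta(k,l)\gamma^\pm(l)$. Hence, up to $\OO(\eps^2W)$,
$\dot S$ is the symmetric part of the operator with the kernel
\[
i\eps\sum_\pm\widehat\psi_\pm(k-l)\big(\Delta(k,l)\gamma^\pm(l)-\sg(k,l)\big).
\]
The last bracket vanishes at $k=l\pm k_0$ by \eqref{gdef}. Its $k$-derivative is
$\OO(W)$ by Lemma \ref{symb}, since $\partial_k\Delta=\OO(\lambda)$. As
$|(D\mp k_0)\psi_\pm|_0\lesssim\eps$, this operator is $\OO(\eps^2W)$. \qed

\medskip
\textbf{Proof of Theorem \ref{local}.} Lemmas \ref{symb}--\ref{high} and \eqref{fest}
give
\[
\frac{d\cE}{dt}\lesssim\eps^2\cE+\eps^{9/2}\cE^{1/2}\lesssim\eps^2(\cE+\eps^5),
\qquad\cE|_{t=0}=0 .
\]
By Gronwall's inequality, $\|R\|_{N-2}\lesssim\cE^{1/2}\lesssim\eps^{5/2}$ on $[0,t_1]$,
with a constant independent of $t_1$. For small $\eps$ this improves \eqref{boot}. Under
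\eqref{boot}, $\eta$ and $a-1$ are uniformly small, and $\|u\|_5$ and $\|\Phi_t\|_0$ are
bounded. By (F3) and continuity, the solution exists and satisfies this estimate on all
of $[0,\tau_0\eps^{-2}]$. Finally, \eqref{young} gives
$\|V-v\|_s\lesssim|u|_d\|u\|_{s+d}\lesssim\eps^{3/2}$. Together with Lemma
\ref{approx} c), this yields \eqref{errest}. \qed

\medskip
\textbf{Proof of Theorem \ref{main}.} The function
\[
\frac{\omega(k)+\omega(k_0-k)-\omega_0}{k(k_0-k)}
\]
extends continuously to $(k,b)\in[0,k_0]\times[0,\infty)$, with the value
$(1-c_g)/k_0$ at $k=0$ and $k=k_0$. Condition \eqref{stab} says that it has no zero in
$k$, so this condition is open in $b$. It holds whenever $c$ is strictly monotone on
$[0,\infty)$, because $\omega=kc$ and $c_g-1=c(k_0)-c(0)+k_0c'(k_0)$. In that case
\eqref{harm} holds too.

We have $c^{-2}=h(k^2)/(1+bk^2)$ with
\[
h(\xi)=\sqrt\xi\coth\sqrt\xi=1+2\sum_{n\ge1}\frac{\xi}{\xi+\pi^2n^2}.
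\]
This function is increasing and strictly concave, with $h(0)=1$ and $h'(0)=1/3$. So $c$
is strictly decreasing for $b=0$. For $b\ge1/3$ it is strictly increasing, since
\[
(1+b\xi)h'-bh=(h'-b)+b(\xi h'-h+1)<0\qquad(\xi>0).
\]
Openness now provides $b_0$ and $b_1$, and shows that $\cB$ is a relatively open subset
of $[0,\infty)$ containing $0$.

It remains to choose $\eps_0$ independently of $b$, which is a formality. In the setting
of Theorem \ref{local}, the zero solution satisfies \eqref{errest} for
$\eps_*\le\eps<1$ once $C_*$ is enlarged. Hence we may take $\eps_0=1$. A partition of
unity on $\cB$ turns the local constants $C_*$ into a continuous function $C$. \qed

\end{document}
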